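\documentclass[prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\rH}{r_{\rm H}}
\newcommand{\lH}{\lambda_{\rm H}}
\newcommand{\pH}{\psi_{\rm H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Rl}{\operatorname{Re}}
\newcommand{\hy}{\hat y}

\begin{document}
\title{Exact Black Hole Solutions in Scalar-Gauss-Bonnet Gravity:\\
Convergence of the Small-Coupling Series down to the Minimum Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Black holes in scalar-Gauss-Bonnet gravity are known either numerically or as
formal series in the coupling constant $\alpha$. For a linear coupling function the
two descriptions have been observed to agree closely. We prove that the series for
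the static, spherically symmetric black hole, taken at fixed areal horizon radius
$\rH$, converges to an exact solution whenever $192\alpha^2<\rH^4$. The convergence
is uniform from the horizon to spatial infinity and holds for all derivatives. This
range is optimal, and its endpoint is the known minimum size of these black holes.
We also bound the truncation error explicitly at every order. For the exponential
(Einstein-dilaton-Gauss-Bonnet) coupling we prove the same statements for
$|\alpha|e^{\pH}<\rH^2/32$, where $\pH$ is the horizon value of the scalar. The proof
recasts the field equations as an iteration that stays bounded for complex values
of the coupling. It uses no numerical input.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Gravitational waves from merging black holes~\cite{LIGO} allow General Relativity
(GR) to be tested where curvatures are large. Such tests need the black hole
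spacetimes of competing theories, and these are rarely known in closed form. One
usually integrates the field equations numerically or expands them in the coupling
constant. An expansion is far more convenient, but it need not converge. In cubic
gravity, for example, it has been argued not to~\cite{Cano}.

A standard testing ground is scalar-Gauss-Bonnet (sGB) gravity,
\begin{equation}
\label{eq:action}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[R-\nabla_\mu\psi\nabla^\mu\psi
+2\alpha F(\psi)\,\mathcal G\big],
\end{equation}
where $\mathcal G$ is the Gauss-Bonnet invariant. The choice $F=\psi$ is called
linear sGB gravity, and $F=e^\psi$ is called Einstein-dilaton-Gauss-Bonnet (EdGB)
gravity. Static hairy black holes were found numerically in Ref.~\cite{Kanti} for
EdGB and in Ref.~\cite{SZ} for linear sGB. These works also showed that a regular
horizon of areal radius $\rH$ requires
\begin{equation}
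\label{eq:minsize}
192\,\alpha^2F'(\pH)^2\le \rH^4 ,
\end{equation}
so that black holes have a minimum size. Small-coupling solutions were computed in
Refs.~\cite{MS,YS,SZ} and carried to higher orders in
Refs.~\cite{Maselli,JB,DHR,JSBY}.

Sullivan, Yunes and Sotiriou~\cite{SYS} solved both theories with a Newton-Raphson
code for $\alpha/\rH^2\lesssim0.013$. They found that the perturbative solution of
the linear theory reproduces the numerical one remarkably well, and they fitted the
remainder with polynomials. Delgado, Herdeiro and Radu~\cite{DHR} later reported
good agreement for the higher-order series, and attributed it to the smallness of
the largest allowed coupling. Pad\'e approximants~\cite{JB,JSBY} and continued
fractions~\cite{KKZ,KPZ} have also been used to represent these solutions. In all
of this work the accuracy is judged by comparison with numerics or between
successive orders. We know of no proof that the series converges, and of no
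determination of its radius of convergence. The bound~\eqref{eq:minsize} does not
settle the question. It is local to the horizon, and a series may be limited by
singularities at negative or complex $\alpha^2$ that arise anywhere in the exterior.

Here we show that the linear theory has no such singularities below the critical
coupling. Write the metric as
\begin{equation}
\label{eq:metric}
ds^2=-N^2dt^2+\frac{dr^2}{f}+r^2d\Omega^2 ,\qquad u=\frac{\rH}{r}\in[0,1].
\end{equation}
By the \emph{small-coupling series} we mean the formal solution in powers of
$\alpha F'(\pH)/\rH^2$ that starts from Schwarzschild with a constant scalar. Its
coefficients are required to be smooth for $r\ge\rH$, with $f=N^2=0$ at $r=\rH$ and
$N\to1$ at infinity. We will see that it is unique up to the value of $\pH$.

\begin{theorem}[Linear sGB]
\label{thm:lin}
Let $F=\psi$ and $z=192\alpha^2/\rH^4$.
\begin{enumerate}
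\item[(i)] For complex $\alpha$ with $|z|<1$, the small-coupling series for $f$,
$N^2$ and $\psi$ converge uniformly on $0\le u\le1$, together with all their
$u$-derivatives.
\item[(ii)] For real $\alpha$ with $z<1$, their sum is an exact, asymptotically
flat black hole solution. It is analytic in $u$ on $[0,1]$ and has a regular,
non-degenerate horizon.
\item[(iii)] Truncation after the term $z^n$ changes $f$ at any radius, and the
ratio $2M/\rH$ of ADM mass to horizon radius, by at most
$|z|^{n+1}/\sqrt{1-|z|^2}$.
\item[(iv)] For $|z|>1$ the series for $df/dr$ diverges at the horizon.
\end{enumerate}
\end{theorem}

The radius of convergence is therefore exactly $|\alpha|/\rH^2=1/\sqrt{192}\approx
0.0722$. Perturbation theory captures the whole exterior of every black hole on the
branch connected to Schwarzschild that is larger than the minimum size.

\begin{theorem}[EdGB]
\label{thm:exp}
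Let $F=e^\psi$ and $\zeta=32\,\alpha e^{\pH}/\rH^2$. Statements (i)--(iii) of
Theorem~\ref{thm:lin} hold with $\zeta$ in place of $z$ and the condition
$|\zeta|<1$. With the normalization $\psi(\infty)=0$, these solutions include one
for each $0<\alpha/\rH^2<1/48$.
\end{theorem}

The difficulty in Theorem~\ref{thm:lin} is that nothing may be lost at the horizon,
where the equations degenerate as $z\to1$. We handle it by choosing variables in
which the degeneracy sits in an algebraic relation, while the two remaining
differential equations stay regular. The complex analysis we use is standard. The
new ingredients are this formulation and the estimates of Sec.~\ref{sec:bounds}.

The paper proceeds as follows. Section~\ref{sec:method} turns the field equations
into an iteration and shows that boundedness of the iteration implies convergence
of the series. Section~\ref{sec:valid} checks the formulation against known
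results. Section~\ref{sec:bounds} proves boundedness in the two theories.
Section~\ref{sec:props} derives the error bounds and completes the proofs, and
Sec.~\ref{sec:concs} concludes. Elementary inequalities are collected in the
Appendix. We set $G=c=1$ and, from now on, $\rH=1$. A prime on a field denotes
$d/dr$, and
\begin{equation}
u=1/r,\qquad a=1-u,\qquad s=r-1=ar .
\end{equation}

\section{Iterative Method}
\label{sec:method}

\subsection{Field Equations}

Let $\lambda(r)=8\alpha F'(\psi)$ and $\lH=\lambda(1)$. Let $\gamma=F''/F'$, so that
$\gamma=0$ in linear sGB and $\gamma=1$ in EdGB. For the metric
$-N^2dt^2+n^2d\ell^2+r^2d\Omega^2$, with a dot denoting $d/d\ell$, the
action~\eqref{eq:action} reduces up to a factor and a boundary term to the Lagrangian
\begin{equation}
\label{eq:lag}
Nn+\frac1n\Big(N\dot r^2+2r\dot r\dot N-\tfrac12Nr^2\dot\psi^2\Big)
+\lambda\dot\psi\dot N\Big(\frac1n-\frac{\dot r^2}{n^3}\Big).
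\end{equation}
Denote its Euler-Lagrange expressions at $n=1$ by $E_n$, $E_N$, $E_r$ and $E_\psi$.
They are the $rr$, $tt$, $\theta\theta$ and scalar equations. Reparametrization
invariance gives the identity
\begin{equation}
\label{eq:bianchi}
\dot E_n=\dot NE_N+\dot rE_r+\dot\psi E_\psi .
\end{equation}

We describe the scalar by a function $\sigma$, and the metric by $m$ and $\chi$:
\begin{equation}
\label{eq:vars}
\psi'=-\lambda\sigma u^2,\qquad m=1-f,\qquad \chi=rfN'/N .
\end{equation}
Since $\lambda'=\gamma\lambda\psi'$, we have $(1/\lambda)'=\gamma\sigma u^2$. This
gives the first relation below, and the others are abbreviations:
\begin{equation}
\label{eq:abbr}
\begin{gathered}
\lambda=\frac{\lH}{1+\gamma\lH\int_u^1\sigma\,du},\qquad
q=\lambda^2u^3\sigma,\qquad J=\tfrac12\lambda^2u^2\sigma^2,\\
k=\tfrac12qm,\qquad v=1-k,\qquad y=1/v .
\end{gathered}
\end{equation}
With $V=\dot r=\sqrt f$ and $\nu=NV$, variation of Eq.~\eqref{eq:lag} gives
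\begin{align}
E_n/N&=m+fJ-2\chi(v+qf),\label{eq:En}\\
E_N&=1+f-fJ-V(2rVv)',\label{eq:EN}\\
E_r/(2V)&=VN'-\nu J/r-\Sigma',&\Sigma&=\nu+rVN'(1+qf),\label{eq:Er}\\
E_\psi/(\lambda V)&=\gamma\lambda\sigma^2u^2\nu-I',&I&=\sigma\nu+mVN'.\label{eq:Epsi}
\end{align}

\subsection{Reduction}

We introduce $U$, $w$, $\Xi$ and $\eta$ through
\begin{equation}
\label{eq:slow}
U=rfv^2,\qquad 2rvw=r\sigma-1-(1+q)\chi,\qquad \chi=\tfrac12ym+\Xi,\qquad
\eta=q\chi=y-1+q\Xi ,
\end{equation}
and we set $\phi=U/r$ and $\tau=U/s$. Thus $f=\phi y^2$ and $\phi=a\tau$.

\begin{proposition}
\label{prop:red}
For formal series in $\lH$ about Schwarzschild, the field equations are equivalent to
\begin{align}
U'&=1-k(1-\phi y)-\phi yJ,\label{eq:U}\\
w'+\Gamma w&=\frac{y}{2r^2}\big(1+\eta+J+\gamma\lambda\sigma^2\big),
&\Gamma&=\frac vU-\frac{1+\eta y}{r},\label{eq:w}\\
\Xi&=\frac{qf}{4\Delta}\Big(2rvw+\tfrac12y(3f-1)\Big),
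&\Delta&=1-\tfrac12q+\tfrac14qf(5-q),\label{eq:Xi}\\
\sigma&=\tfrac12uy(3-f)+2vw+u(1+q)\Xi .\label{eq:sigma}
\end{align}
The lapse is then
\begin{equation}
\label{eq:lapse}
N^2=\phi\,e^{-2\Theta},\qquad \Theta=\int_0^ub\,du,\qquad
b=\frac{y(J-k-\eta)}{u}=\tfrac12y\lambda^2u\sigma\big[\sigma-u(m+ym+2\Xi)\big].
\end{equation}
\end{proposition}

\begin{proof}
Put $\delta=2rvw$. Because $1+\frac12(1+q)ym=\frac12y(3-f)$, Eq.~\eqref{eq:sigma}
restates the definition of $w$. Using $J=qr\sigma/2$, the equation $E_n=0$ reads
$4\Xi(v+qf)=qf(r\sigma-2ym)$. By Eq.~\eqref{eq:sigma},
$r\sigma-2ym=\delta+\frac12y(3f-1)+(1+q)\Xi$. Since
$\Delta=v+qf-\frac14qf(1+q)$, we conclude that $E_n=0$ is equivalent to
Eq.~\eqref{eq:Xi}.

Next let $\Pi=2rVv$. Then $\Pi^2=4rU$, so $V\Pi'=fv+yU'$. Hence $E_N=0$ is
equivalent to Eq.~\eqref{eq:U}.

Assume now that $E_n=E_N=0$. From $VN'=\nu\chi/(rf)$ we find $rI-\Sigma=\nu\delta$
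and $I-VN'=\nu(\delta+1+\eta)/r$. Equations~\eqref{eq:Er} and~\eqref{eq:Epsi} then give
\begin{equation}
\label{eq:comb}
(\nu\delta)'-\frac\nu r\big(\delta+1+\eta+J+\gamma\lambda\sigma^2\big)
=\frac{E_r}{2V}-\frac{rE_\psi}{\lambda V}.
\end{equation}
By Eq.~\eqref{eq:bianchi}, $E_r=\lambda\sigma u^2E_\psi$, so the right-hand side
equals $-r(1-q/2)E_\psi/(\lambda V)$. It vanishes if and only if $E_r=E_\psi=0$.
Moreover $\nu\delta=N\Pi w$, and Eqs.~\eqref{eq:En} and~\eqref{eq:EN} give
\begin{equation}
\label{eq:NPi}
\frac{(N\Pi)'}{N\Pi}=\frac{(m+fJ-2\eta f)+(1+f-fJ)}{2rfv}=\frac vU-\frac{\eta y}r .
\end{equation}
Dividing the left-hand side of Eq.~\eqref{eq:comb} by $N\Pi=2r\nu v$ therefore yields
Eq.~\eqref{eq:w}.

Finally, Eq.~\eqref{eq:U} implies $\Gamma=\phi'/\phi+bu^2$. With $\Pi=2r\sqrt\phi$,
Eq.~\eqref{eq:NPi} becomes $N'/N=\phi'/(2\phi)+bu^2$. This integrates to
Eq.~\eqref{eq:lapse}.
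\end{proof}

\subsection{The Iteration}
\label{ssec:iter}

Let $X=(\sigma,m,\Xi)$ be any triple of continuous complex functions on
$0\le u\le1$. We define a new triple $\cT X=(\tilde\sigma,\tilde m,\tilde\Xi)$ in
four steps.
\begin{enumerate}
\item Compute $\lambda,q,J,k,v,y$ from Eq.~\eqref{eq:abbr}, and set $\eta=y-1+q\Xi$.
\item Solve the linear equation~\eqref{eq:U} with $U=0$ at $r=1$. Set $f=\phi y^2$
and $\tilde m=1-f$.
\item Solve the linear equation~\eqref{eq:w} with $w$ bounded at $r=1$.
\item Let $\tilde\Xi$ be the right-hand side of Eq.~\eqref{eq:Xi}. Let
$\tilde\sigma$ be the right-hand side of Eq.~\eqref{eq:sigma}, evaluated with
$\tilde\Xi$.
\end{enumerate}
Steps 2 and 3 are regular both at the horizon and at infinity. Indeed, in terms of
$\cM=r-U$ and $H=\phi w$ they read
\begin{align}
\frac{d\cM}{du}&=-\frac{k+(1-u\cM)\,y\,(J-k)}{u^2},&\cM|_{u=1}&=1,\label{eq:M}\\
\frac{dH}{du}&=bH-\tfrac12\phi y\big(1+\eta+J+\gamma\lambda\sigma^2\big),
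&H|_{u=1}&=0,\label{eq:H}
\end{align}
and all coefficients are continuous on $[0,1]$. The quotients $(\cM-1)/a$ and $H/a$
are averages of continuous functions. Hence $\tau=1-u(\cM-1)/a$ and $w=H/(a\tau)$
are continuous, and $w=0$ at the horizon. The map $\cT$ is thus defined and analytic
in $(\lH,X)$ as long as $v$, $\tau$, $\Delta$ and the denominator of $\lambda$ have
no zeros.

At $\lH=0$ every input gives $\cM=1$ and $w=a/4$, and the output is
\begin{equation}
\label{eq:X0}
X^{(0)}=(\sigma_0,u,0),\qquad \sigma_0=\tfrac12(1+u+u^2).
\end{equation}
We define the iterates by $X^{(j+1)}=\cT X^{(j)}$.

\begin{proposition}
\label{prop:formal}
The map $\cT$ has a unique formal fixed point, which is the small-coupling series.
The iterate $X^{(j)}$ agrees with it through order $\lH^j$. The coefficient of
$\lH^n$ in each of $\sigma$, $f$, $v$, $\phi$, $\Theta$, $N^2$ and $\psi-\pH$ is a
polynomial in $u$ of degree at most $3n+2$.
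\end{proposition}

\begin{proof}
The input enters the four steps only multiplied by $\lH$. Two inputs that agree
through order $j-1$ therefore give outputs that agree through order $j$. This proves
existence and uniqueness of the fixed point among series with coefficients smooth
for $r\ge1$. By Proposition~\ref{prop:red}, fixed points are exactly the
small-coupling series.

Let $\cA_d$ be the set of series whose $n$th coefficient is a polynomial of degree
at most $3n+d$. Then $\cA_d\cA_e\subset\cA_{d+e}$, and an element of $\cA_0$ with
constant term 1 is invertible in $\cA_0$. Suppose $\sigma\in\cA_2$ and
$m,\Xi\in\cA_1$, as is true of $X^{(0)}$. Step 1 gives
\[
\lambda\in\cA_{-3},\qquad q/u,\ k/u^2,\ J/u^2\in\cA_{-2},\qquad
q,b\in\cA_{-1},\qquad v,y,\eta\in\cA_0 .
\]
Solving Eq.~\eqref{eq:M} order by order gives $\cM,\tau\in\cA_0$ and
$\phi,f\in\cA_1$. Solving Eq.~\eqref{eq:H} gives $H\in\cA_3$ and $w\in\cA_2$. Then
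$\Delta\in\cA_0$, $\tilde\Xi\in\cA_1$ and $\tilde\sigma\in\cA_2$, so the class is
preserved. Finally $\Theta,\psi-\pH\in\cA_0$ and $N^2\in\cA_1$.
\end{proof}

\subsection{From Bounds to Convergence}

\begin{proposition}
\label{prop:conv}
Let $\cK$ be a bounded set of triples containing $X^{(0)}$. Suppose that for all
complex $|\lH|\le R$ the map $\cT$ is defined on $\cK$ and sends it into itself.
Suppose also that on $\cK$ the function $\lambda$ is uniformly bounded,
$|v-1|\le\frac12$ and $|\tau-1|\le\frac34$. Then statements (i) and (ii) of
Theorem~\ref{thm:lin} hold for $|\lH|<R$. Moreover, let $Y=\sum Y_n\lH^n$ be any of
the quantities above, and suppose $|Y|\le B$ along the iteration. Then
\begin{equation}
\label{eq:parseval}
\sum_{n\ge0}|Y_n(u)|^2R^{2n}\le B^2,\qquad |Y|\le B,\qquad
|Y^{(j)}-Y|\le2B\,(|\lH|/R)^{j+1}.
\end{equation}
\end{proposition}

\begin{proof}
Each $Y^{(j)}$ is holomorphic in $|\lH|<R$ and bounded by $B$, and its first $j+1$
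Taylor coefficients are $Y_0,\dots,Y_j$. Parseval's identity gives the first bound,
so the series converges in the disc. Cauchy's estimates for the tails show that
$Y^{(j)}\to Y$, whence $|Y|\le B$. The Schwarz lemma gives the third bound. The
hypotheses bound all the functions listed in Proposition~\ref{prop:formal}.

We now use Bernstein's inequality~\cite{BE}. A polynomial of degree $d$ that is
bounded by $C$ on $[0,1]$ is bounded by $C\varrho^d$ inside the ellipse
$\mathcal E_\varrho$ with foci $0,1$ and semi-axes summing to $\varrho/2$. Thus
$|Y_n|\le BR^{-n}\varrho^{3n+2}$ there. The series converges locally uniformly for
\begin{equation}
\label{eq:ellipse}
u\in\mathcal E_\varrho,\qquad |\lH|\,\varrho^3<R .
\end{equation}
For $|\lH|<R$ we may take $\varrho>1$, which proves (i).

For real $\lH$ the sums are real, with $v\ge\frac12$ and $\tau\ge\frac14$. Hence
$f=a\tau y^2$ and $N^2=a\tau e^{-2\Theta}$ are $a$ times positive analytic functions.
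At each $r>1$ the field equations are analytic in $\lH\in(-R,R)$ and vanish to all
orders at $\lH=0$, so they vanish identically. The ratio $N/\sqrt f=ve^{-\Theta}$ is
positive and analytic at $u=1$. The solution therefore extends analytically through
a non-degenerate horizon in ingoing Eddington-Finkelstein coordinates. At $u=0$ it
is analytic with $f=N=1$, so it is asymptotically flat.
\end{proof}

The ADM mass, the Hawking temperature and the scalar charge, defined by
$\psi=\psi(\infty)+D/r+\dots$, are
\begin{equation}
\label{eq:obs}
2M=\cM|_{u=0},\qquad 4\pi T=e^{-\Theta}|_{u=1},\qquad D=\lambda\sigma|_{u=0}.
\end{equation}

\section{Validation}
\label{sec:valid}

Before estimating the iteration, we check that it reproduces known results.

\subsection{Horizon}

At $u=1$ we have $f=w=\Xi=0$ and $m=1$. Equation~\eqref{eq:sigma} gives
$\sigma=3y/2$, and Eq.~\eqref{eq:U} gives $f'=y$. The relation
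$1/y=1-\lH^2\sigma/2$ becomes $y=1+\frac34\lH^2y^2$, so
\begin{equation}
\label{eq:horizon}
f'(1)=\frac{2}{1+\sqrt{1-3\lH^2}},\qquad
\psi'(1)=\frac{-1+\sqrt{1-3\lH^2}}{\lH}.
\end{equation}
For $\lH=8\alpha$ this is the regularity condition in Eq.~(39) of Ref.~\cite{SZ}.

\subsection{Leading Corrections}

The starting point $X^{(0)}$ is the Schwarzschild metric with the known first-order
scalar hair. For $\gamma=0$, one step of the iteration gives
\begin{align}
2M&=1+\frac{\lH^2}2\int_0^1(u^3\sigma_0+a\sigma_0^2)\,du+O(\lH^4)
=1+\frac{49}{160}\lH^2+O(\lH^4),\\
4\pi T&=1-\frac{\lH^2}2\int_0^1u\sigma_0(\sigma_0-2u^2)\,du+O(\lH^4)
=1-\frac{\lH^2}{480}+O(\lH^4).
\end{align}
These agree with Eq.~(3.14) of Ref.~\cite{DHR}, whose expansion parameter obeys
$32\beta^2=\lH^2$. For $\gamma=1$, Eq.~\eqref{eq:H} gives
$\sigma|_{u=0}=\frac12+\lH\int_0^1a\sigma_0^2\,du+O(\lH^2)
=\frac12+\frac{73}{240}\lH+O(\lH^2)$. This matches the second-order scalar charge in
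Eq.~(III.7) of Ref.~\cite{JB}.

\section{Black Holes at Complex Coupling}
\label{sec:bounds}

We now construct the invariant sets required by Proposition~\ref{prop:conv}.
Decimals in this section are rounded bounds on explicit numbers.

\subsection{Estimates Common to Both Theories}

\begin{lemma}
\label{lem:disc}
Let $|v-1|\le K$ and $|\tau-1|\le L$, with $K,L<1$ and $K+L\le1$. Then
\[
\Rl\frac v\tau\ge\frac{1-K}{1+L},\qquad
\Rl\frac{v^2}\tau\ge\frac{1-L-2K^2}{2(1-L)} .
\]
\end{lemma}

\begin{proof}
The number $1/\tau$ lies in the disc of center $1/(1-L^2)$ and radius $L/(1-L^2)$.
Hence $(1-L^2)\Rl(x/\tau)\ge\Rl x-L|x|$ for every complex $x$.

For $x=v$ we use $\Rl v-L|v|\ge\frac12(1-K^2+|v|^2)-L|v|$. The right-hand side
increases with $|v|$ for $|v|\ge1-K\ge L$, and equals $(1-K)(1-L)$ at $|v|=1-K$.

For $x=v^2$ write $v=v_1+iv_2$, so that $v_2^2\le K^2-(v_1-1)^2$. Then
\[
(1-L)v_1^2-(1+L)v_2^2\ge2v_1^2-2(1+L)v_1+(1+L)(1-K^2)\ge\tfrac12(1+L)(1-L-2K^2).
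\qedhere
\]
\end{proof}

Below, $K$ and $L$ are functions of $u$ that satisfy the hypotheses of the lemma,
and $\hy=1/(1-K)$ bounds $|y|$. For $x\neq0$, the condition $|1-x|\le1$ is equivalent
to $\Rl(1/x)\ge\frac12$. We draw four consequences.

\emph{(a) Bound on $U$.} If $2(1-K)\ge a(1+L)$, which will always hold, then
$|1-\phi y|\le1$. The right-hand side of Eq.~\eqref{eq:U} then differs from 1 by at most
\begin{equation}
\label{eq:P}
P=K+(1+L)\,a\,\hy\,|J| .
\end{equation}
If $\int_1^rP\,dr\le Ls$ for all $r$, the Picard iteration for Eq.~\eqref{eq:U},
started at $U=s$, preserves the bound $|\tau-1|\le L$. The solution therefore obeys it.

\emph{(b) Bounds on $f$.} We have $|f|\le(1+L)a\hy^2$. Since $1/f=v^2/(a\tau)$,
\begin{equation}
\label{eq:fdisc}
2K^2\le(1-L)u\ \Rightarrow\ |1-f|\le1,\qquad
2K^2\le(1-L)(1-3a)\ \Rightarrow\ |1-3f|\le1 .
\end{equation}

\emph{(c) Bound on $w$.} The lemma gives
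\begin{equation}
\label{eq:damp}
\Rl\Gamma\ge\frac ua\Big[\frac{1-K}{1+L}-a-a|\eta y|\Big].
\end{equation}
Suppose the bracket is at least $cu$ with $c\ge0$, and let
$S\ge\hy\,(\hy+|q\Xi|+|J|+\gamma|\lambda\sigma^2|)$. Since $d/da=r^2d/dr$,
Eq.~\eqref{eq:w} gives $d|w|/da+c|w|/a\le S/2$. Hence $2|w|\le W$ on an interval
whenever this holds at its inner end and
\begin{equation}
\label{eq:super}
dW/da+cW/a\ge S .
\end{equation}

\emph{(d) Bounds on the output.} Let $\xi=|v|\in[1-K,1+K]$ and
$\Lambda=|qf|(1+|q|)/(4|\Delta|)$. If $|1-f|\le1$, then $|3-f|\le3$, and step 4 gives
\begin{equation}
\label{eq:out}
|\tilde\sigma|\le\frac{(3+\Lambda|3f-1|)\,u}{2\xi}+(1+\Lambda)W\xi,\qquad
|\tilde\Xi|\le\frac{r|qf|}{4|\Delta|}\Big(W\xi+\frac{|3f-1|\,u}{2\xi}\Big).
\end{equation}
These bounds are convex in $\xi$, so only $\xi=1\pm K$ need be checked. If also
$|f|\le1$, then $|3f-1|\le3$, and they simplify to
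\begin{equation}
\label{eq:out2}
|\tilde\sigma|\le(1+\Lambda)E,\qquad|\tilde\Xi|\le\frac{r|qf|}{4|\Delta|}E,\qquad
E(\xi)=\frac{3u}{2\xi}+W\xi .
\end{equation}
We will use two forms of $\Delta$:
\begin{equation}
\label{eq:Delta}
\Delta=1-\tfrac12q\big(1-\tfrac52f\big)-\tfrac14q^2f
=1-\tfrac12q(1-f)+\tfrac14qf(3-q).
\end{equation}

\subsection{Linear Scalar-Gauss-Bonnet Gravity}

\begin{proposition}
\label{prop:lin}
For $\gamma=0$, the hypotheses of Proposition~\ref{prop:conv} hold with
$R=1/\sqrt3$ and the set
\[
\cK:\qquad|m|\le1,\qquad|\Xi|\le\tfrac14,\qquad
|\sigma|\le\begin{cases}3u,&\frac34\le u\le1,\\[2pt]
\frac{12}5,&0\le u<\frac34.\end{cases}
\]
Moreover $|U-s|\le a$ on $\cK$.
\end{proposition}

\begin{proof}
Clearly $X^{(0)}\in\cK$. Let $X\in\cK$ and $|\lH|^2\le\frac13$.

\medskip\noindent\emph{Near zone, $\frac34\le u\le1$.} Put $p=u^4\in[\frac{81}{256},1]$.
Then $|q|\le p$ and $|J|\le\frac32p$. We take
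\[
K=\frac p2,\qquad\hy=\frac2{2-p},\qquad L=\min\Big(\frac{1+3s}2,\frac35\Big).
\]
By Eq.~\eqref{eq:A3}, the lemma applies, and so does the second condition in
Eq.~\eqref{eq:fdisc}.

By Eqs.~\eqref{eq:A1} and~\eqref{eq:A4},
\[
P\le\frac p2+\frac{12}5\frac{p(1-p)}{(1+p)(2-p)}\le\min\Big(\frac12+3s,\frac35\Big).
\]
Integration gives $|U-s|\le Ls$, which is at most $a$ because $L\le u$. It follows
that $|1-3f|\le1$. By convexity, $|1-\frac52f|\le1$ and $|\tilde m|=|1-f|\le1$.

To bound $w$, note that $|\eta|\le p/(2-p)+p/4$. Equations~\eqref{eq:A1}
and~\eqref{eq:A2} give $a|\eta y|\le\frac1{12}+\frac1{36}=\frac19$. On the other hand,
\[
\frac{1-K}{1+L}-a-\frac u5\ge\frac9{80}+\frac5{16}(1-p)-\frac45a\ge\frac9{80}>\frac19,
\]
because $1-p\ge2(1+p)a\ge\frac{13}5a$. We may therefore take $c=\frac15$ and
$S=\hy(\hy+\frac74p)$. By Eq.~\eqref{eq:A5}, the function
\begin{equation}
\label{eq:Wnear}
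W=\frac{32}5\,\frac a{1+4a}
\end{equation}
satisfies Eq.~\eqref{eq:super}. Equation~\eqref{eq:A1} gives
$W\le\frac{16}5(1-p)/(3-p)$, and hence $rW\le\frac85(1-p)$.

We turn to the output. From (b) and Eqs.~\eqref{eq:A1} and~\eqref{eq:A2},
\[
|qf|\le\frac{16}5\frac{p(1-p)}{(1+p)(2-p)^2}\le\frac4{15}.
\]
The first form in Eq.~\eqref{eq:Delta} gives
$|\Delta|\ge1-\frac p2-\frac p{15}\ge\frac{13}{30}(2-p)$. Therefore
\[
\Lambda\le\frac{24}{13}\frac{p(1-p)}{(2-p)^3}\le\frac{2p(1-p)}{(2-p)^3}\le\frac14,
\]
where the last step uses Eq.~\eqref{eq:A2}. Equation~\eqref{eq:out} now reads
\[
r|\tilde\sigma|\le\frac{3+\Lambda}{2\xi}+2(1-p)\xi .
\]
At $\xi=1-p/2$, the right-hand side is at most 3 if
$\Lambda+(1-p)(2-p)^2\le3(1-p)$. This follows from the first inequality in
Eq.~\eqref{eq:A6}. At $\xi=1+p/2$ it is at most 3 by the second inequality there.
Thus $|\tilde\sigma|\le3u$. Finally,
\[
|\tilde\Xi|\le\frac2{13(2-p)}\Big[\frac45(1-p)(2+p)+\frac1{2-p}\Big]
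\le\frac2{13}\Big[\frac45+\frac{1-\frac45p^2}{2-p}\Big]\le\frac{14}{65}<\frac14 .
\]
Here the last fraction in the bracket is at most $\frac35$, since $4p^2-3p+1>0$.

\medskip\noindent\emph{Far zone, $0\le u<\frac34$.} Now $|q|\le\frac45u^3$ and
$|J|\le\frac{24}{25}u^2$. We take
\[
K=\tfrac25u^3\le\tfrac{27}{160},\qquad\hy\le\tfrac{160}{133},\qquad L=u .
\]
Then $K+L\le1$ and $2K^2\le(1-u)u$.

Since $K\le\frac3{10}u^2$, we have $(1-u^2)\hy\le1-u^2+K\le1-\frac7{10}u^2$. Thus
\[
P\le u^2\Big[\tfrac25u+\tfrac{24}{25}\big(1-\tfrac7{10}u^2\big)\Big]\le\tfrac{16}{15}u^2 .
\]
The near zone contributes at most $\frac35\cdot\frac13=\frac15$ to $\int P\,dr$. Hence
$\int_1^rP\,dr\le\frac15+\frac{16}{15}(\frac34-u)\le a=Ls$, as required. It follows
that $|\tilde m|\le1$. Also $|f|\le(1-u^2)\hy^2\le1$, because $2K\le u^2$.

Next, $|\eta y|\le K(\hy+\frac12)\hy\le2.05K$. Equation~\eqref{eq:damp} gives
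$\Rl\Gamma\ge u(u^2-3.05K)\ge0$, so we may take $c=0$. Using $\hy=1+K\hy$ and
$|J|\le0.54$, we find
\[
\hy\big(\hy+\tfrac12K+|J|\big)=1+|J|+K\hy\big(\hy+\tfrac32+|J|\big)
\le1+u^2+\tfrac85u^3=S .
\]
Equation~\eqref{eq:Wnear} gives $2|w|\le\frac45$ at $u=\frac34$. We can thus take
\[
W=1.82-u-\tfrac13u^3-\tfrac25u^4\ \ge\ \tfrac45 .
\]

For the function $E$ of Eq.~\eqref{eq:out2} we obtain
\begin{align*}
E(1)&\le1.82+\tfrac12u-\tfrac13u^3\le1.82+\sqrt2/6<2.06,\\
E(1-K)-E(1)&=K\big(\tfrac32u\hy-W\big)\le0.169\,(1.354-0.8)<0.1,\\
E(1+K)-E(1)&\le K(W-u)\le\tfrac25u^2\cdot u(1.82-2u)
\le\tfrac25\cdot\tfrac9{16}\cdot\tfrac18(1.82)^2<0.1 .
\end{align*}
Hence $E\le2.16$. The function $u^3(1-u^2)$ increases on $[0,\frac34]$, so
$|qf|\le\frac45u^3(1-u^2)\hy^2\le0.214$. Also $r|qf|\le\frac15\hy^2\le0.29$. With
$|q|\le0.3375$, the second form in Eq.~\eqref{eq:Delta} gives $|\Delta|\ge0.652$,
and so $\Lambda\le0.110<\frac19$. Equation~\eqref{eq:out2} yields
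\[
|\tilde\sigma|\le\tfrac{10}9\cdot2.16=\tfrac{12}5,\qquad
|\tilde\Xi|\le\frac{0.29\cdot2.16}{4\cdot0.652}<\tfrac14 .
\]
Thus $\cT X\in\cK$. In both zones $K\le\frac12$ and $L\le\frac34$.
\end{proof}

\subsection{Einstein-dilaton-Gauss-Bonnet Gravity}

\begin{proposition}
\label{prop:exp}
For $\gamma=1$, the hypotheses of Proposition~\ref{prop:conv} hold with $R=\frac14$
and the set $\cK$ given by $|\sigma|\le2$, $|m|\le1$ and $|\Xi|\le\frac14$. Moreover
$|U-s|\le a/3$ on $\cK$.
\end{proposition}

\begin{proof}
Equation~\eqref{eq:abbr} gives $|\lambda|\le1/[2(1+u)]$. Since $(1+u)^2\ge4u$,
\[
|q|\le\frac{u^2}8,\qquad|J|\le\frac{u^2}{2(1+u)^2}\le\frac u8,\qquad
|\lambda\sigma^2|\le\frac2{1+u}\le2-u .
\]
We take $K=u^2/16$ and $L=u/3$, so that $\hy\le1+u/15$. Then
$P\le u^2(\frac1{16}+\frac8{15}a)$, and
$\int_1^rP\,dr\le\frac1{16}a+\frac4{15}a^2\le\frac13a=Ls$. By (b), $|\tilde m|\le1$
and $|f|\le(1-u)(1+u/3)(1+u/15)^2\le1$.

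We have $|\eta y|\le K(\hy+\frac12)\hy\le u^2/9$, so $a|\eta y|\le u/36$. The bracket
in Eq.~\eqref{eq:damp} is at least $1-K-L-a-u/36\ge u/2$, and we take $c=\frac12$.
The source is bounded by
\[
\Big(1+\frac u{15}\Big)\Big(1+\frac u{15}+\frac u{32}+\frac u8+2-u\Big)
\le3-\frac u2=\frac{5+a}2=S .
\]
Equation~\eqref{eq:super} is solved by $W=\frac53a+\frac15a^2\le\frac{28}{15}a$. Hence
\[
E\le\tfrac85u+\tfrac{28}{15}(1-u)\big(1+\tfrac1{16}u\big)\le\tfrac{28}{15}.
\]
Finally $|qf|\le r|qf|\le\frac18$. The second form in Eq.~\eqref{eq:Delta} gives
$|\Delta|\ge\frac56$, so $\Lambda\le\frac{27}{640}<\frac1{14}$.
Equation~\eqref{eq:out2} gives $|\tilde\sigma|\le2$ and
$|\tilde\Xi|\le\frac7{100}<\frac14$.
\end{proof}

Propositions~\ref{prop:conv}--\ref{prop:exp} prove statements (i) and (ii) in both
theories, since $z=3\lH^2$ and $\zeta=4\lH$.

\section{Properties of the Solution}
\label{sec:props}

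\subsection{Truncation Error}

In linear sGB the map $\cT$ depends only on $\lH^2$, so the metric functions and
$\sigma$ are series in $z$. If $|Y|\le B$ along the iteration,
Eq.~\eqref{eq:parseval} and the Cauchy-Schwarz inequality give
\begin{equation}
\label{eq:error}
\big|Y-(\text{its series through }z^n)\big|\le\frac{B\,|z|^{n+1}}{\sqrt{1-|z|^2}} .
\end{equation}
Proposition~\ref{prop:lin} provides $B=1$ for $1-f$ and for $\cM-1=s-U$. By
Eq.~\eqref{eq:obs}, this proves statement (iii). The same argument in powers of
$\zeta$, based on Proposition~\ref{prop:exp}, proves it for EdGB.

In linear sGB we also have $B=3$ for $\sigma$ and $B=\frac14$ for
$\phi-a=u(U-s)$. The estimates in the proof of Proposition~\ref{prop:lin} give
$|b|\le\frac{13}2u^3$ in the near zone and $|b|\le\frac52u$ in the far zone. Hence
$B=2$ for $\Theta$, which controls $N^2$ and the temperature.

For example, $\alpha/\rH^2=0.013$ corresponds to $z<0.033$. There the terms through
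$z^3$ determine $f$ and $2M/\rH$ to better than $2\times10^{-6}$. At $z=\frac12$,
or $\alpha/\rH^2\approx0.051$, the terms through $z^{16}$ determine them to better
than $10^{-5}$.

\subsection{Polynomial Representation}

The truncated series are polynomials in the coupling and in the compact coordinate
$u$. They can therefore replace fitted models such as those of Ref.~\cite{SYS}, with
exactly computable coefficients and a guaranteed error.

Derivatives are controlled as well. Markov's inequality~\cite{BE} states that
$\max|dQ/du|\le2d^2\max|Q|$ on $[0,1]$ for a polynomial $Q$ of degree $d$. In linear
sGB, the $j$th derivative of the coefficient of $z^n$ in $Y$ is thus at most
$B\,[2(6n+2)^2]^j$. This bounds the error in the conditions for the light ring and
the innermost stable circular orbit, which involve $N^2$ and its first two
derivatives. By Eq.~\eqref{eq:ellipse}, the exact solution is analytic inside every
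ellipse with $\varrho<|z|^{-1/6}$. Its Chebyshev expansion in $u$ therefore converges
geometrically at every subcritical coupling.

\subsection{Minimum Size}

By Eq.~\eqref{eq:horizon}, in linear sGB
\begin{equation}
f'(1)=\frac2{1+\sqrt{1-z}}=\sum_{n\ge0}\frac1{n+1}\binom{2n}n\Big(\frac z4\Big)^n .
\end{equation}
This series diverges for $|z|>1$. That proves statement (iv) and completes the proof
of Theorem~\ref{thm:lin}. For real $z>1$ no regular horizon exists at
all~\cite{SZ}, so the series diverges only when there is no black hole for it to
describe.

Reference~\cite{SYS} reports that its code stops converging at
$\alpha/\rH^2\approx0.0131$, and associates this with a naked singularity. Its $\rH$
is defined through the isotropic coordinate and equals ours at leading order, so
this value corresponds to $z\approx0.03$. Theorem~\ref{thm:lin} shows that the branch
of regular black holes continues far beyond it, in agreement with the numerical
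results of Refs.~\cite{SZ,DHR}.

In EdGB with $\psi(\infty)=0$, we have $8\alpha=\lambda|_{u=0}$. By
Eq.~\eqref{eq:abbr} and $|\sigma|\le2$, this is a continuous function of
$\lH\in[0,\frac14)$ that vanishes at $\lH=0$ and is at least $\lH/(1+2\lH)$. It
therefore takes every value in $(0,\frac16)$, which completes the proof of
Theorem~\ref{thm:exp}.

\section{Conclusions}
\label{sec:concs}

We have proved that the small-coupling series for the static black hole of linear
sGB gravity is an exact solution down to the minimum size, with an explicit error at
every order. This explains the agreement between perturbative and numerical
solutions seen in Refs.~\cite{SYS,DHR}, and extends it to every subcritical
coupling. The iteration behind the proof is itself a solution method. It starts from
Schwarzschild, needs only two linear first-order equations per step, and converges
geometrically throughout the stated ranges.

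Several questions remain. We have treated the branch connected to Schwarzschild,
expanded at fixed $\rH$, and we have not addressed the endpoint $z=1$. Our proof of
optimality uses the derivative of the metric at the horizon. For the mass alone we
have shown that the radius of convergence in $z$ is at least 1, but not that it
equals 1. In EdGB, Theorem~\ref{thm:exp} and Eq.~\eqref{eq:horizon} place the radius
of convergence in $\alpha e^{\pH}/\rH^2$ between $1/32$ and $1/\sqrt{192}$, and we
have not determined it. It would also be valuable to know whether the expansion for
rotating black holes is likewise limited only by regularity of the horizon.

\appendix
\section{Elementary Inequalities}

Throughout, $\frac34\le u\le1$ and $p=u^4$. The functions $K$, $L$, $S$ and $W$ are
those of the near zone in Proposition~\ref{prop:lin}.

First,
\begin{equation}
\label{eq:A1}
a\le\frac{1-p}{2(1+p)},\qquad r\le\frac{3-p}2 .
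\end{equation}
The first bound follows from $1-p-2(1+p)a=a^2(2u^3+u^2-1)\ge0$. The second holds at
$p=\frac{81}{256}$ and at $p=1$, and $r=p^{-1/4}$ is convex in $p$.

Second,
\begin{equation}
\label{eq:A2}
\frac{p(1-p)}{(1+p)(2-p)^2}\le\frac1{12},\qquad
\frac{p(1-p)}{(1+p)(2-p)}\le\frac19,\qquad
\frac{p(1-p)}{(2-p)^2}\le\frac18 .
\end{equation}
After clearing denominators, these read $p^3+(3p-2)^2\ge0$, $2(2p-1)^2\ge0$ and
$(3p-2)^2\ge0$.

Third,
\begin{equation}
\label{eq:A3}
K+L\le1,\qquad2K^2\le(1-L)(1-3a).
\end{equation}
For $s\le\frac1{15}$, convexity and $(15/16)^4<\frac45$ give $p=(1+s)^{-4}\le1-3s$.
Then $1-L\ge p/2$ and $1-3a\ge p$, which imply both claims. For $s\ge\frac1{15}$ we
have $L=\frac35$ and $K<\frac25$. The second claim then reads $\frac54u^8\le3u-2$. It
holds at $u=\frac34$ and at $u=\frac{15}{16}$, and hence in between by convexity.

Fourth,
\begin{equation}
\label{eq:A4}
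\frac p2+\frac{12}5\frac{p(1-p)}{(1+p)(2-p)}\le\min\Big(\frac12+3s,\frac35\Big).
\end{equation}
Since $(1+p)(2-p)\ge2$, the left-hand side is at most $\frac12+\frac7{10}(1-p)$, and
$1-p\le4s$. The bound $\frac35$ is equivalent to
$5p(1-p)^2+(23p^2-33p+12)\ge0$, and the quadratic has negative discriminant.

Fifth, put $Z=1+4a$, so that $Z\le(3-p)/(1+p)$ by Eq.~\eqref{eq:A1}. Then
\begin{equation}
\label{eq:A5}
\frac{dW}{da}+\frac W{5a}=\frac{32}5\Big(\frac1{Z^2}+\frac1{5Z}\Big)
\ge\frac{128(1+p)(2+p)}{25(3-p)^2}\ge\frac{8+14p-7p^2}{2(2-p)^2}=S .
\end{equation}
The last inequality follows from the identity, with $\bar p=1-p$,
\begin{multline*}
256(1+p)(2+p)(2-p)^2-25(8+14p-7p^2)(3-p)^2\\
=248\bar p^4+66p\bar p^3+649p^2\bar p^2+436p^3\bar p+36p^4 .
\end{multline*}

Finally,
\begin{equation}
\label{eq:A6}
\frac{2p}{(2-p)^3}+(2-p)^2\le3,\qquad\frac{13}{4(2+p)}+(1-p)(2+p)\le3 .
\end{equation}
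The first function is convex. It equals 3 at $p=1$ and is below $2.97$ at
$p=\frac{81}{256}$. The second function is decreasing and is below $2.99$ at
$p=\frac{81}{256}$.

\end{document}
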